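\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\an{{\mathrm{an}}}
\def\vol{{\mathrm{vol}}}
\def\Vol{{\mathrm{Vol}}}
\def\fa{{\mathfrak a}}

\title[Equidistribution for good height functions]{Equidistribution for good
height functions: a proof by Fekete points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gauthier's equidistribution theorem for good height
functions on quasi-projective varieties. The arithmetic Siu inequality is
replaced by an elementary lemma on Fekete points, which has the same proof at
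all places. The remaining tools are the classical arithmetic Hilbert--Samuel
formula and Minkowski's theorem. The argument also reproves Yuan's theorem and
the application to families of polarized endomorphisms.

We make explicit two conditions which the original statement leaves tacit, and
we show that it is false without either of them.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a projective variety $X$ of dimension $k\geq1$ over a number field
$\K$. For a non-empty Galois-invariant finite set $F\subset X(\bar\Q)$ and a
place $v$ of $\K$, let $\mu_{F,v}$ be the uniform probability measure on $F$,
seen on the Berkovich space $X_v^\an$. Let $h(F)$ denote the mean value on $F$
of a function $h$. A sequence $(F_i)_i$ of such sets is \emph{generic} if each
hypersurface meets only finitely many of them. Hypersurfaces are always defined
over $\K$, and may be reducible. If $\bar L$ is an ample line bundle with a
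semi-positive adelic metrization, Yuan's theorem~\cite{Y} says that
\[\mu_{F_i,v}\longrightarrow\mu_{\bar L,v}:=\frac{c_1(\bar L)_v^k}{\vol(L)}\]
for every generic sequence with $h_{\bar L}(F_i)\to h_{\bar L}(X)$.

The heights which arise in families of dynamical systems are in general only
limits of heights of this kind. K\"uhne~\cite{K}, Yuan and Zhang~\cite{YZ} and
Gauthier~\cite{G} extended the theorem to such limits. Their proofs, and the
later generalization by Balla\"y and Sombra~\cite{BS}, all rest on the
arithmetic Siu inequality \cite[Theorem~2.2]{Y}. This article proves Gauthier's
theorem without it.

\subsection*{Good heights and their small points}

Let $V$ be a smooth quasi-projective variety of dimension $k$ over $\K$, and let
$h:V(\bar\Q)\to\mathbb R$. A sequence $(F_i)_i$ is \emph{$h$-small} if
$h(F_i)\to0$. Given birational morphisms $\psi_n:X_n\to X$ and semi-positive
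adelic $\Q$-line bundles $\bar L_n$ on $X_n$, with $L_n$ big and nef, we write
\[\mu_{n,v}:=(\psi_n)_*\mu_{\bar L_n,v},\qquad
\varepsilon_n:=\limsup_{i\to\infty}h_{\bar L_n}(\psi_n^{-1}(F_i))-h_{\bar L_n}(X_n).\]

\begin{definition}[Gauthier]
The function $h$ is \emph{$v$-good}, with induced measure $\mu_v$, if there are
projective models $X_n$ of $V$, morphisms $\psi_n:X_n\to X_0$ which are
isomorphisms over $V$, and bundles $\bar L_n$ as above, with the following
properties.
\begin{enumerate}
\item[(G1)] Every generic $h$-small sequence satisfies $\varepsilon_n\to0$.
\item[(G2)] The volumes $\vol(L_n)$ have a finite positive limit, and
$\mu_{n,v}$ tends weakly on $V_v^\an$ to the probability measure $\mu_v$.
\item[(G3)] If $k>1$, then for each semi-positive adelic $\bar M_0$ on $X_0$
with $M_0$ ample, the numbers $(\psi_n^*\bar M_0)^j\cdot\bar L_n^{k+1-j}$, for
$2\leq j\leq k+1$ and $n\geq0$, are bounded above.
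\end{enumerate}
\end{definition}

\begin{theorem}[Equidistribution of small points]\label{tm:main}
Let $h$ be $v$-good with induced measure $\mu_v$. Let $(F_m)_m$ be an $h$-small
sequence such that
\begin{equation}\label{eq:weak}
\#(F_m\cap H)=o(\#F_m)\quad\text{for every hypersurface }H\subset V.
\end{equation}
When $k>1$, assume that
\begin{enumerate}
\item[(a)] for at least one $\bar M_0$ as in \textup{(G3)}, the numbers
$(\psi_n^*\bar M_0)^k\cdot\bar L_n$ do not tend to $-\infty$;
\item[(b)] $\sum_{x\in F_m\cap H}h(x)=o(\#F_m)$ for every hypersurface
$H\subset V$.
\end{enumerate}
Then $\langle\mu_{F_m,v},\varphi\rangle\to\langle\mu_v,\varphi\rangle$ for every
$\varphi\in\mathscr C^0_c(V_v^\an)$.
\end{theorem}

This is \cite[Theorem~2]{G}, except that (a) and (b) are not printed there.
\emph{The statement is false if either of them is left out}, see
Section~\ref{sec:sharp}. They supply two facts which the proof in \cite{G} also
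uses: the boundedness of $\vol(L_n+\psi_n^*M_0)$, and the smallness of the
generic sequence extracted from $(F_m)_m$.

Condition (a) holds if the bound in (G3) is read in absolute value. It also
holds if the heights $h_{\bar L_n}(X_n)$ are bounded below (Lemma~\ref{lm:a}).
Condition (b) holds if $(F_m)_m$ is generic. It also holds if $h\geq0$, since
the sum then lies between $0$ and $h(F_m)\,\#F_m$. The heights studied in
\cite{G} either live on a curve or satisfy $h\geq0$ and
$h_{\bar L_n}(X_n)\geq0$, so none of them is excluded.

\medskip

Here is the idea of the proof. Following Szpiro, Ullmo and Zhang~\cite{SUZ}, we
perturb the metric of $\bar L$ by a function $\varphi\geq0$. The difficulty is
to bound from below the arithmetic Euler characteristic $\chi$ of
$\bar L(-\varphi)$, which is no longer semi-positive. Suppose that $\bar M$ and
$\bar M(-\varphi)$ both carry Fubini--Study metrics. We show that,
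asymptotically on large multiples,
\[\chi(\bar L)-\chi(\bar L(-\varphi))\leq
\chi(\bar L+\bar M)-\chi(\bar L+\bar M(-\varphi)).\]
The other three bundles are semi-positive, so the Hilbert--Samuel formula applies
to them. The reason for the inequality is that a sup norm on $H^0(X,NL)$ can be
read on $O(N^k)$ Fekete points, and that some section of $NM$ is not small at
any of these points. Multiplication by this section is an isometry up to a
factor polynomial in $N$. The resulting error term contains no arithmetic
intersection number, which makes uniformity in $n$ easy.

The closest earlier idea is the comparison of distortion functions in
\cite[\S2]{Y} and \cite{Mo}. There one multiplies by a section peaking at a
single complex point, using the asymptotics of the Bergman kernel. Another known
route to equidistribution, taken in \cite{CM}, is the differentiability of
relative volumes. It is proved by pluripotential theory at infinite
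places~\cite{BB}, and by filtrations on integral models at finite
places~\cite{BGM}. See also \cite{Ha} for an analytic approach at complex
places. Lemmas~\ref{lm:section} and~\ref{lm:mono} below take the place of these
arguments. Reading norms on Fekete points is classical (see \cite{BB,BE}), and
the order in which we pass to the limit is that of \cite{K,G}.

\subsection*{Families of polarized endomorphisms}

Let $\pi:\mathcal X\to S$ be a family of smooth projective varieties over a
smooth quasi-projective variety of dimension $p\geq1$. Let $f$ be an
endomorphism of $\mathcal X$ over $S$ with
$f^*\mathcal L\simeq\mathcal L^{\otimes d}$, where $\mathcal L$ is relatively
ample and $d\geq2$. Let $\fa=(a_1,\dots,a_q)$ be sections of $\pi$. All these
data are defined over $\K$. Put
\[h_{f,\fa}(t):=\sum_{j=1}^q\widehat h_{f_t}(a_j(t))\geq0,\qquad t\in S(\bar\Q).\]
At each place $v$, the canonical metric of $\mathcal L$ induces a metric on
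$\sum_ja_j^*\mathcal L$, whose Monge--Amp\`ere measure we denote by
$\mu_{f,\fa,v}$. At an infinite place, this is the $p$-th power of the sum of
the bifurcation currents of the $a_j$. We recover \cite[Theorem~3]{G}, also
obtained in \cite{YZ}, with no added hypothesis.

\begin{theorem}\label{tm:dyn}
Assume that $\mu_{f,\fa,v_0}$ has mass $\vol_f(\fa)>0$ for some infinite place
$v_0$. Let $(F_m)_m$ be an $h_{f,\fa}$-small sequence satisfying
\eqref{eq:weak} in $S$. Then, for every place $v$, the measure
$\mu_{f,\fa,v}/\vol_f(\fa)$ is a probability measure, and it is the weak limit
of $\mu_{F_m,v}$ on $S_v^\an$.
\end{theorem}

\subsection*{The underlying statement on projective varieties}

Both theorems follow from a statement in which neither a height function nor a
limit measure is given in advance. It is a counterpart of \cite[Theorem~6]{G},
and its hypothesis is related to the inradius condition of \cite{BS}. For a
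constant sequence $(X_n,\bar L_n)$, it is Yuan's theorem.

\begin{theorem}\label{tm:proj}
Let $\psi_n:X_n\to X$ be birational morphisms of projective varieties over $\K$.
Let $\bar L_n$ be semi-positive adelic $\Q$-line bundles on $X_n$, with $L_n$
big and nef. Assume that, for some ample $M_0$ on $X$,
\begin{equation}\label{eq:bounded}
\sup_n\frac{\vol(L_n+\psi_n^*M_0)}{\vol(L_n)}<\infty.
\end{equation}
Let $(F_i)_i$ be a generic sequence in $X$ with $\limsup_n\varepsilon_n\leq0$.
Then, for every place $v$, the sequences $(\mu_{F_i,v})_i$ and $(\mu_{n,v})_n$
converge weakly on $X_v^\an$ to the same probability measure.
\end{theorem}

\subsection*{Organization of the paper}
Section~\ref{sec:ineq} proves an inequality for a single line bundle.
Theorems~\ref{tm:proj} and~\ref{tm:main} are deduced from it in
Section~\ref{sec:proof}. The last two sections are complements:
Section~\ref{sec:dyn} proves Theorem~\ref{tm:dyn}, and Section~\ref{sec:sharp}
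discusses (a) and (b).

\section{A quantitative height inequality}\label{sec:ineq}

We fix a projective variety $X$ of dimension $k$ over $\K$, and a place $v$.

\subsection{Heights, Hilbert--Samuel and Minkowski}\label{sec:recall}

We use Zhang's adelic line bundles, see \cite{Z2,CLT}. The absolute value
$|\cdot|_w$ extends a standard absolute value of $\Q$, and
$n_w:=[\K_w:\Q_w]/[\K:\Q]$. Analytic spaces are taken over $\K_w$. Since all our
measures are Galois-invariant, the same results over $\C_w$ follow by averaging
continuous functions over $\mathrm{Gal}(\bar\K_w/\K_w)$.

If a section $s$ of $L$ vanishes nowhere on $F$, then
\begin{equation}\label{eq:height}
h_{\bar L}(F)=-\sum_wn_w\langle\mu_{F,w},\log\|s\|_w\rangle
\geq-\sum_wn_w\log\|s\|_{w,\sup}.
\end{equation}
For semi-positive bundles, $c_1(\bar L_1)_w\cdots c_1(\bar L_k)_w$ is a positive
measure of mass $L_1\cdots L_k$. It is symmetric and multilinear in the
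$\bar L_j$, and so are arithmetic intersection numbers. We divide the latter by
$[\K:\Q]$, so that $h_{\bar L}(X)=\bar L^{k+1}/((k+1)\vol(L))$. For a non-zero
rational section $s$ of $L_0$,
\begin{equation}\label{eq:induction}
\bar L_0\cdots\bar L_k=(\bar L_1\cdots\bar L_k\,|\,\mathrm{div}(s))
-\sum_wn_w\int\log\|s\|_w\,c_1(\bar L_1)_w\cdots c_1(\bar L_k)_w.
\end{equation}
For $\varphi\in\mathscr C^0(X_v^\an)$, the bundle $\bar L(\varphi)$ is obtained
by multiplying the metric at $v$ by $e^{-\varphi}$.

Let $E=H^0(X,L)\neq0$, and let $B_w\subset E\otimes\K_w$ be the closed unit ball
of the sup norm. Writing $\Vol$ for Haar measures, set
\[\chi(\bar L):=\frac1{[\K:\Q]}\log
\frac{\Vol(\prod_wB_w)}{\Vol((E\otimes\mathbb A_\K)/E)}.\]
We use two classical theorems, on which the proofs in \cite{Y,G} depend as well.

\smallskip\noindent
\emph{Minkowski's theorem} \cite[Theorem~C.2.11]{BG}. For any adelic metrization
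of $L$, there is a non-zero $s\in E$ with
\begin{equation}\label{eq:Mink}
-\sum_wn_w\log\|s\|_{w,\sup}\geq\frac{\chi(\bar L)}{\dim E}-1.
\end{equation}

\noindent
\emph{The arithmetic Hilbert--Samuel formula} (\cite[Theorem~1.7]{Z2}, after
\cite{GS,Z1}). If $L$ is ample and $\bar L$ is semi-positive, then
\begin{equation}\label{eq:HS}
\chi(N\bar L)=\frac{\bar L^{k+1}}{(k+1)!}N^{k+1}+o(N^{k+1}).
\end{equation}

\subsection{Fubini--Study test functions}

Sections $u_1,\dots,u_r\in H^0(X,M)$ without common zero define a semi-positive
adelic metrization $\bar M$, by the rule $\max_j\|u_j\|_w=1$ at every place. We
call $\bar M$ a \emph{Fubini--Study bundle}. A \emph{test function carried by
$M$} is a function on $X_v^\an$ of the form
\[\varphi=\log\frac{\max_j|u_j|_v}{\max_j|u'_j|_v},\]
where $(u_j)$ and $(u'_j)$ are two such families in $H^0(X,M)$. The metric of
$\bar M(-\varphi)$ at $v$ is then the one defined by $(u'_j)$. Hence $\bar M$
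and $\bar M(-\varphi)$ are both semi-positive. The next lemma is standard, see
\cite{Gu,BE}.

\begin{lemma}\label{lm:dense}
Test functions form a group which contains the constants $\log|a|_v$, for
$a\in\K^\times$. Their rational multiples are dense in $\mathscr C^0(X_v^\an)$.
\end{lemma}

\begin{proof}
Multiplying, exchanging and concatenating families gives stability under sums,
under $\varphi\mapsto-\varphi$ and under $\varphi\mapsto\max(\varphi,0)$.
Rescaling a family gives the constants. By the lattice form of the
Stone--Weierstrass theorem, it remains to separate two points $x\neq y$.

They lie over an affine open set $\{s_0\neq0\}$, where $s_0$ is a section of a
very ample bundle $M$. As $\K$ is dense in $\K_v$, some regular function $g$ on
this set, defined over $\K$, satisfies $|g(x)|\neq|g(y)|$. After replacing $s_0$
and $M$ by a power, we have $g=s/s_0$ with $s\in H^0(X,M)$. Let $(u_j)$ be a
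basis of this space. The test function given by the families
$(s,au_1,\dots,au_r)$ and $(s_0,au_1,\dots,au_r)$ tends to $\log|g|$ at $x$ and
at $y$ when $|a|_v\to0$.
\end{proof}

\subsection{Comparing volumes of unit balls}

In this subsection all norms are taken at $v$. We write $\|s\|$ for the sup norm
of a section, which can be computed on $X(\C_v)$.

\begin{lemma}\label{lm:section}
Let $\bar L$ be any adelic line bundle with $d:=\dim H^0(X,L)\geq1$. Let
$\bar M$ be the Fubini--Study bundle defined by $u_1,\dots,u_r$. There is
$\sigma\in H^0(X,M)$ such that
\[\|\sigma\|\leq rd\qquad\text{and}\qquad
\|\sigma s\|\geq\frac{\|s\|}{4d^2}\quad\text{for all }s\in H^0(X,L)\otimes\K_v.\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be a basis of $H^0(X,L)$. The function
$D(x_1,\dots,x_d):=\|\det(e_a(x_b))\|$ on $X(\C_v)^d$ is bounded and not
identically zero. Fix points $x_1,\dots,x_d$ at which it is at least half its
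supremum. Cramer's rule gives, for all $s$ and $x$,
\[\|s(x)\|\leq\sum_{b=1}^d
\frac{D(x_1,\dots,x_{b-1},x,x_{b+1},\dots,x_d)}{D(x_1,\dots,x_d)}\,\|s(x_b)\|
\leq2d\max_b\|s(x_b)\|.\]
It thus suffices to find $\sigma$ with $\|\sigma\|\leq rd$ and
$\|\sigma(x_b)\|\geq1/(2d)$ for all $b$.

Take $\sigma=\sum_jc_ju_j$, with the $c_j$ chosen independently and uniformly in
$\{0,\dots,d\}$. Then $\|\sigma\|\leq rd$. Given $b$, pick $j$ with
$\|u_j(x_b)\|=1$. Distinct elements of $\{0,\dots,d\}$ are at $v$-adic distance
at least $1/d$. So, once the other coefficients are fixed, at most one value of
$c_j$ gives $\|\sigma(x_b)\|<1/(2d)$. The probability that this inequality holds
for some $b$ is therefore at most $d/(d+1)<1$.
\end{proof}

\begin{lemma}\label{lm:mono}
Let $\bar L$ be an adelic line bundle with $L$ ample, let $\bar M$ be a
Fubini--Study bundle, and let $\varphi\geq0$ be continuous on $X_v^\an$. Put
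$\bar P:=\bar L+\bar M$, $\bar L':=\bar L(-\varphi)$ and
$\bar P':=\bar P(-\varphi)$. Then
\[\chi(N\bar L)-\chi(N\bar L')\leq\chi(N\bar P)-\chi(N\bar P')+O(N^k\log N).\]
\end{lemma}

\begin{proof}
The spaces $H^0(X,NL)\otimes\K_v$ and $H^0(X,NP)\otimes\K_v$ have dimensions $d$
and $e$, both $O(N^k)$. Each carries two sup norms $\|\cdot\|\leq\|\cdot\|'$.
Let $B\supset B'$ be the unit balls in the first space, and $C\supset C'$ those
in the second. The other places do not contribute to the differences of $\chi$,
so we must compare $\Vol(B)/\Vol(B')$ with $\Vol(C)/\Vol(C')$.

The bundle $N\bar M$ is defined by $u_1^N,\dots,u_r^N$, with $r$ independent of
$N$. Lemma~\ref{lm:section}, applied to $N\bar L'$ and $N\bar M$, gives a
section $\sigma$ with
\[\|\sigma s\|\leq rd\,\|s\|\qquad\text{and}\qquad
\|\sigma s\|'\geq\frac{\|s\|'}{4d^2}.\]
Choose $\lambda\in\K_v$ with $|\lambda|_v\geq8rd^2$ and
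$\log|\lambda|_v=O(\log N)$.

Let $T$ be a maximal subset of the compact set $B$ whose points are at mutual
$\|\cdot\|'$-distance greater than $1$. By maximality, $B\subset T+B'$. The
points of $\sigma T$ are at mutual $\|\cdot\|'$-distance greater than
$2/|\lambda|_v$, so the balls $\sigma s+\lambda^{-1}C'$, for $s\in T$, are
disjoint. On these balls we have $\|\cdot\|\leq rd+1$, so they lie in
$\lambda C$. Therefore
\[\frac{\Vol(B)}{\Vol(B')}\leq\#T\leq
\frac{\Vol(\lambda C)}{\Vol(\lambda^{-1}C')}
=|\lambda|_v^{2e[\K_v:\Q_v]}\,\frac{\Vol(C)}{\Vol(C')}.\]
Taking logarithms proves the lemma.
\end{proof}

\subsection{The inequality}

\begin{proposition}\label{prop:key}
Let $\bar L$ be a semi-positive adelic $\Q$-line bundle with $L$ big and nef.
Let $(F_i)_i$ be generic, and put
$\varepsilon:=\limsup_ih_{\bar L}(F_i)-h_{\bar L}(X)$. For every test function
$\varphi\geq0$ carried by $M$ and every rational $t>0$,
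\[\limsup_{i\to\infty}\langle\mu_{F_i,v},\varphi\rangle\leq
\langle\mu_{\bar L,v},\varphi\rangle
+\left(\frac{\vol(L+tM)}{\vol(L)}-1\right)\sup\varphi
+\frac{\varepsilon}{n_vt}.\]
\end{proposition}

\begin{proof}
We may assume $\varepsilon<+\infty$. Suppose first that $L$ is ample. Replacing
$(\bar L,t)$ by $(q\bar L,qt)$ does not change the inequality, so we may assume
that $L$ is a line bundle and that $t$ is an integer. Replacing $(\varphi,M,t)$
by $(t\varphi,tM,1)$ multiplies both sides by $t$, so we may assume $t=1$. Let
$I$ be the sum of the first two terms on the right-hand side.

We keep the notation of Lemma~\ref{lm:mono}. Both $\bar P=\bar L+\bar M$ and
$\bar P'=\bar L+\bar M(-\varphi)$ are sums of $\bar L$ and a semi-positive
bundle. By multilinearity, each measure $c_1(\bar P)_v^j\,c_1(\bar P')_v^{k-j}$
is the sum of $c_1(\bar L)_v^k$ and a positive measure of mass
$\vol(L+M)-\vol(L)$. Hence \eqref{eq:induction} gives
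\[\bar P^{k+1}-(\bar P')^{k+1}
=n_v\sum_{j=0}^k\int\varphi\,c_1(\bar P)_v^j\,c_1(\bar P')_v^{k-j}
\leq(k+1)\vol(L)\,n_vI.\]
Apply \eqref{eq:HS} to $\bar L$, $\bar P$ and $\bar P'$. Lemma~\ref{lm:mono}
then yields
\[\chi(N\bar L')\geq\frac{\vol(L)}{k!}N^{k+1}
\bigl(h_{\bar L}(X)-n_vI+o(1)\bigr).\]
Recall that $\dim H^0(X,NL)\sim\vol(L)N^k/k!$. For fixed $N$, the section of
$N\bar L'$ given by \eqref{eq:Mink} vanishes nowhere on $F_i$ when $i$ is large.
Using it in \eqref{eq:height}, and then letting $N\to\infty$, we get
\[\liminf_{i\to\infty}h_{\bar L'}(F_i)\geq h_{\bar L}(X)-n_vI.\]
Since $n_v\langle\mu_{F_i,v},\varphi\rangle=h_{\bar L}(F_i)-h_{\bar L'}(F_i)$,
the inequality follows.

In general, let $\bar A$ be an ample Fubini--Study bundle. As $L$ is big, some
$qL-A$ has a non-zero section. By \eqref{eq:height}, we have
$0\leq h_{\bar A}\leq qh_{\bar L}+O(1)$ outside its divisor. So the sequence
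$h_{\bar A}(F_i)$ is bounded. Apply the ample case to $\bar L+\delta\bar A$,
with $\delta>0$ rational. When $\delta\to0$, each term tends to the
corresponding term for $\bar L$.
\end{proof}

\section{Equidistribution for good heights}\label{sec:proof}

\subsection{Proof of Theorem~\ref{tm:proj}}

Let $\varphi\geq0$ be a test function on $X_v^\an$ carried by $M$. Choose
$q\geq1$ with $qM_0-M$ ample. Intersection numbers of nef classes are
non-negative, so for $0<t\leq1/q$,
\[\vol(L_n+t\psi_n^*M)\leq\vol(L_n+tq\,\psi_n^*M_0)
\leq\vol(L_n)+tq\,\vol(L_n+\psi_n^*M_0).\]
For fixed $n$ and large $i$, the morphism $\psi_n$ is an isomorphism over $F_i$,
and the sets $\psi_n^{-1}(F_i)$ form a generic sequence. We apply
Proposition~\ref{prop:key} on $X_n$ to $\varphi\circ\psi_n$, which is carried by
$\psi_n^*M$. By \eqref{eq:bounded}, there is $C$, independent of $n$ and of the
rational $t\in(0,1/q]$, such that
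\[\limsup_i\langle\mu_{F_i,v},\varphi\rangle\leq
\langle\mu_{n,v},\varphi\rangle+Ct+\frac{\varepsilon_n}{n_vt}.\]
Letting $n\to\infty$, and then $t\to0$, we find
\[\limsup_i\langle\mu_{F_i,v},\varphi\rangle\leq
\liminf_n\langle\mu_{n,v},\varphi\rangle.\]
Adding a constant to $\varphi$ does not affect this inequality, so it holds for
every test function. Applied to $\varphi$ and $-\varphi$, it shows that both
sequences of integrals converge, and that their limits agree. By
Lemma~\ref{lm:dense}, the same is true for every continuous function. \qed

\subsection{Proof of Theorem~\ref{tm:main}}

We first pass to a generic sequence, by a diagonal argument as in
\cite[\S5.5]{FG}.

\begin{lemma}\label{lm:trim}
Let $(F_m)_m$ be $h$-small and satisfy \eqref{eq:weak}. If $k>1$, assume
\textup{(b)}. There is a generic $h$-small sequence $(F'_m)_m$ such that
$\mu_{F_m,v}-\mu_{F'_m,v}\to0$ in total variation.
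\end{lemma}

\begin{proof}
If $k=1$, hypersurfaces are finite sets, so (b) follows from \eqref{eq:weak}.
Enumerate the hypersurfaces of $V$, and let $Z_\ell$ be the union of the first
$\ell$ of them. If $\ell(m)\to\infty$ slowly enough, then the cardinality of
$F_m\cap Z_{\ell(m)}$ and the sum of $h$ over this set are both $o(\#F_m)$. Take
$F'_m:=F_m\setminus Z_{\ell(m)}$ for large $m$.
\end{proof}

It remains to check \eqref{eq:bounded}. For big and nef classes $L$ and $M$, the
positive numbers $\alpha_j:=L^j\cdot M^{k-j}$ satisfy the Khovanskii--Teissier
inequalities $\alpha_j^2\geq\alpha_{j-1}\alpha_{j+1}$ \cite[\S1.6]{La}. Thus
$\alpha_j\leq\alpha_0(\alpha_1/\alpha_0)^j$, and
\begin{equation}\label{eq:KT}
\vol(L+M)\leq\vol(M)\left(1+\frac{L\cdot M^{k-1}}{\vol(M)}\right)^k.
\end{equation}
If $k=1$, then \eqref{eq:bounded} follows from (G2). If $k>1$, take $\bar M_0$
as in (a), and put $\bar M_n:=\psi_n^*\bar M_0$. Twisting by the constant
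function $1$ at $v$, we get from \eqref{eq:induction}
\[kn_v\,(L_n\cdot M_n^{k-1})=\bar M_n(1)^k\cdot\bar L_n-\bar M_n^k\cdot\bar L_n.\]
The first intersection number on the right is bounded above, by (G3) applied to
$\bar M_0(1)$. The second is bounded below along a subsequence, by (a). In view
of \eqref{eq:KT} and (G2), condition \eqref{eq:bounded} holds along this
subsequence.

By (G1), Theorem~\ref{tm:proj} applies on $X_0$ to this subsequence and to
$(F'_m)_m$. Extend $\varphi\in\mathscr C^0_c(V_v^\an)$ by zero. Using (G2), we
conclude that
\[\lim_m\langle\mu_{F_m,v},\varphi\rangle
=\lim_m\langle\mu_{F'_m,v},\varphi\rangle
=\lim_n\langle\mu_{n,v},\varphi\rangle=\langle\mu_v,\varphi\rangle.\]
This proves Theorem~\ref{tm:main}. \qed

\section{Equidistribution in families of polarized endomorphisms}\label{sec:dyn}

We now prove Theorem~\ref{tm:dyn}. The models and the height bound below follow
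\cite[\S3]{G}. However, we need neither (G3) nor the mass estimates of
\cite{GV}, because the convergence of the volumes comes out of the proof. Write
$h=h_{f,\fa}$. As $h\geq0$, Lemma~\ref{lm:trim} allows us to assume that
$(F_m)_m$ is generic.

\subsection{Step 1: the models}

Choose an immersion $\iota:\mathcal X\to\PP^R$ with
$\iota^*\mathcal O(1)=e\mathcal L+\pi^*A$, where $e\geq1$ and $A$ is a line
bundle on $S$. Choose a projective model $X$ of $S$ and a very ample
Fubini--Study bundle $\bar M$ on $X$. We also write $\bar M$ for its pull-backs.
Let $X_n\subset X\times(\PP^R)^q$ be the closure of the graph of the injective
morphism $g_n:=(\iota\circ f^{\circ n}\circ a_j)_j$. With the standard metrics,
put
\[\bar L_n:=\frac1{ed^n}\,g_n^*\bar{\mathcal O}(1,\dots,1).\]
Then $L_n$ is big and nef, and a multiple of $\bar L_n$ is a Fubini--Study
bundle. Effective cycles have non-negative height for such a bundle, by
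induction from \eqref{eq:induction} with $s$ one of the defining sections. Hence
$h_{\bar L_n}(X_n)\geq0$.

Over $S$, we have $L_n=\sum_ja_j^*\mathcal L+q(ed^n)^{-1}A$. By Tate's
construction of the canonical metric, the local potentials of $\bar L_n$
converge locally uniformly to those of $\sum_ja_j^*\mathcal L$. Monge--Amp\`ere
measures are continuous under such limits (\cite{BT},
\cite[Corollaire~5.6.5]{CLD}). So, at every place,
\begin{equation}\label{eq:MA}
\vol(L_n)\,\mu_{n,v}\longrightarrow\mu_{f,\fa,v}\quad\text{weakly on }S_v^\an.
\end{equation}
Taking $v=v_0$ shows that $\inf_n\vol(L_n)>0$.

Call and Silverman \cite[Theorem~3.1]{CS} proved that
$\widehat h_{f_t}(x)-e^{-1}h_{\bar{\mathcal O}(1)}(\iota(x))$ is
$O(1+h_{\bar M}(t))$, uniformly in $t\in S(\bar\Q)$ and in $x$ above $t$. With
$x=f_t^{\circ n}(a_j(t))$, this gives
\begin{equation}\label{eq:CS}
|h-h_{\bar L_n}|\leq Cd^{-n}(1+h_{\bar M})\quad\text{on }S(\bar\Q).
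\end{equation}

\subsection{Step 2: bounds on degrees and heights}

As $g_0$ is a morphism on $S$, we have $h_{\bar L_0}=O(1+h_{\bar M})$. By
\eqref{eq:CS}, it follows that $h_{\bar L_n}\leq C_1(1+h_{\bar M})$ on
$S(\bar\Q)$, with $C_1$ independent of $n$. On an irreducible curve
$\Gamma\subset X_n$ meeting $S$, the ratio $h_{\bar L_n}/h_{\bar M}$ tends to
$(L_n\cdot\Gamma)/(M\cdot\Gamma)$ when $h_{\bar M}\to\infty$
\cite[\S B.3]{HS}. Cutting $X_n$ by $p-1$ general members of $|M|$, we obtain
$L_n\cdot M^{p-1}\leq C_1\vol(M)$. By \eqref{eq:KT}, the sequence $\vol(L_n+M)$
is bounded, and \eqref{eq:bounded} holds.

In particular, there is a rational $\delta>0$ with
$L_n^p>p\delta\,(L_n^{p-1}\cdot M)$ for all $n$. By the geometric bigness
criterion \cite[Theorem~2.2.15]{La}, the class $L_n-\delta M$ is big. Fix one
$n$ with $Cd^{-n}<\delta$. Outside a hypersurface, \eqref{eq:height} and
\eqref{eq:CS} give
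\[\delta h_{\bar M}\leq h_{\bar L_n}+O(1)\leq h+Cd^{-n}h_{\bar M}+O(1).\]
So $h_{\bar M}(F_m)$ is bounded. Now \eqref{eq:CS} gives
$\varepsilon_n\leq C_2d^{-n}$ for all $n$.

\subsection{Step 3: the limit measure}

By Theorem~\ref{tm:proj}, the measures $\mu_{F_m,v}$ and $\mu_{n,v}$ converge on
$X_v^\an$ to a probability measure $\nu_v$. Let $s$ be a non-zero section of a
multiple of $M$ which vanishes on $X\setminus S$. By \eqref{eq:height} and
Step~2, the integrals $\langle\mu_{F_m,v},-\log\|s\|_v\rangle$ are bounded above
for large $m$. The function $-\log\|s\|_v$ is lower semi-continuous, so it is
$\nu_v$-integrable. Thus $\nu_v(S_v^\an)=1$.

It now follows from \eqref{eq:MA} that $\vol(L_n)$ has a limit $c$, and that
$\mu_{f,\fa,v}=c\,\nu_v$ for every $v$. The place $v_0$ gives $c=\vol_f(\fa)$.
\qed

\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{A sufficient condition for (a)}

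\begin{lemma}\label{lm:a}
Condition \textup{(a)} holds unless $h_{\bar L_n}(X_n)\to-\infty$.
\end{lemma}

\begin{proof}
Let $\bar M_0$ be an ample Fubini--Study bundle, and put
$\bar M:=\psi_n^*\bar M_0$. Let $\bar L$ be semi-positive on $X_n$, with $L$
ample. By \eqref{eq:Mink} and \eqref{eq:HS}, there are non-zero sections $s$ of
$NL$ with
\[-\sum_wn_w\log\|s\|_{w,\sup}\geq N\bigl(h_{\bar L}(X_n)+o(1)\bigr).\]
As $\mathrm{div}(s)$ has non-negative height for $\bar M$, formula
\eqref{eq:induction} gives
$\bar M^k\cdot\bar L\geq\vol(M_0)\,h_{\bar L}(X_n)$. Take
$\bar L=\bar L_n+\delta\bar A$, with $\bar A$ ample and Fubini--Study. Letting
$\delta\to0$ gives the same inequality for $\bar L_n$.
\end{proof}

\subsection{Two counterexamples}

Let $\K=\Q$, $v=\infty$ and $V=X_n=\PP^1\times\PP^1$. Let $\bar H_1,\bar H_2$ be
the two pull-backs of the standard $\bar{\mathcal O}(1)$. All their triple
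intersection numbers vanish. Let $h_W$ be the Weil height, and let $\mu$ be the
Haar probability measure on $\{|x|=|y|=1\}$. The sets
\[G_m:=\{(\zeta,2\xi)\,:\ \zeta^m=\xi^m=1\}\]
satisfy \eqref{eq:weak}, since a given curve contains only $O(m)$ of their $m^2$
points. They lie on $\{|y|=2\}$, so they do not equidistribute to $\mu$.

\smallskip\noindent
\emph{Condition \textup{(a)} cannot be removed.} Let
$h(x,y):=h_W(x)+h_W(y/2)\geq0$. For $n\geq1$, let
\[\bar L_n:=\bigl(n\bar H_1+n^{-1}\bar H_2\bigr)(-n^2),\]
and put $\bar L_0:=\bar L_1$. Then $\vol(L_n)=2$ and $\mu_{n,v}=\mu$, so (G2)
holds. We have
\[h_{\bar L_n}(x,y)-h_{\bar L_n}(X_n)=nh_W(x)+n^{-1}h_W(y).\]
Hence $0\leq\varepsilon_n\leq n^{-1}\log2$ for every $h$-small sequence, and
(G1) holds. Finally, $\bar M_0^2\cdot\bar L_n=O(n)-n^2\vol(M_0)$ is bounded
above, so (G3) holds. Thus $h$ is $v$-good with induced measure $\mu$. Yet
$(G_m)_m$ is $h$-small and satisfies (b). In this example $\vol(L_n+M_0)$ is
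unbounded, so the preliminary lemma of \cite[\S2.1]{G} also needs a further
hypothesis.

\smallskip\noindent
\emph{Condition \textup{(b)} cannot be removed.} Let
$\bar L_n:=\bar H_1+\bar H_2$ for all $n$. Put $h(m,0):=-m^2\log2$ for integers
$m\geq1$, and $h(x,y):=h_W(x)+h_W(y)$ at all other points. Generic sequences
eventually avoid the line $y=0$. So $h$ is $v$-good with induced measure $\mu$,
and (a) holds. The sets $F_m:=G_m\cup\{(m,0)\}$ satisfy \eqref{eq:weak} and
$h(F_m)=0$, but they do not equidistribute to $\mu$.

\end{document}
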